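\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calV}{\mathcal V}
\newcommand{\gtp}{\mathfrak p}
\newcommand{\gtm}{\mathfrak m}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfA}{\mathbf A}
\newcommand{\into}{\hookrightarrow}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\begin{document}

\title{Pr\"ufer algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
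\keywords{Pr\"ufer pairs, algebraic stacks, valuative criteria.}

\begin{abstract}
We extend Temkin and Tyomkin's characterization of Pr\"ufer pairs from algebraic spaces to all quasi-compact and quasi-separated algebraic stacks, with no restriction on the stabilizers. We then show that universal closedness of an arbitrary morphism of such stacks can be tested on valuation stacks whose generic point is a residual gerbe of the source. This holds even though, unlike in an algebraic space, a specialization in a stack need not be realized by such a valuation stack.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to carry the theory of Pr\"ufer pairs over from algebraic spaces to algebraic stacks. Temkin and Tyomkin developed that theory in \cite{TT} as a local tool of relative birational geometry, and named stacks as the next case to be treated. We treat all quasi-compact and quasi-separated (qcqs) algebraic stacks. The stabilizers may be positive-dimensional, non-reduced or non-affine, the diagonal need not be separated, and nothing is assumed to be noetherian.

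A pair $U\subseteq X$ is Pr\"ufer if $X$ has no non-trivial modification preserving $U$. For algebraic spaces, the main theorem of \cite{TT} gives eight equivalent forms of this condition. The most informative one says that the local rings of an \'etale presentation are semivaluation rings. Its literal analogue for smooth presentations is false, since a Pr\"ufer stack may have no smooth presentation by a Pr\"ufer scheme (Example~\ref{irrex}). Our first main result, Theorem~\ref{mainth}, shows that all eight conditions are equivalent for stacks once one looks only at the generic points of the fibers of a presentation. It also adds a ninth condition, which involves no presentation. For instance, an integral stack is Pr\"ufer if and only if it is covered by flat morphisms from spectra of valuation rings.

The second part of the paper concerns valuation stacks, that is, Pr\"ufer stacks with one closed point. It is proved in \cite[\S5.2]{TT} that valuative criteria for algebraic spaces can be checked without extending the residue field at the generic point. The reason is that every valuation descends to a valuation space whose generic point is a Zariski point. This fails for stacks, already for $[\bfA^2/\bfG_a]$ (Example~\ref{badex}). Nevertheless, the criteria survive. Our second main result, Theorem~\ref{critth}, says that any morphism of qcqs stacks which is not universally closed is detected by a valuation stack whose generic point is a residual gerbe of the source. The morphism need not be representable, separated or of finite type. For morphisms of finite type we also show that valuation stacks of height one suffice, and that liftings can be found without changing the generic point (Theorem~\ref{liftth}). The criteria of \cite{TT} are special cases.

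Let us compare these results with other work. Rydh has announced flattening by blow ups for all qcqs stacks; the statement is recorded in \cite[Theorem~2.2]{HK}, and the proper noetherian case is treated in \cite{Rflat} and \cite{McQ}. That theorem would give the equivalence of conditions (5)--(8) of Theorem~\ref{mainth}, and it contains our Corollary~\ref{qmodcor}, for which we claim no novelty. We do not use it. We do use Rydh's approximation theorems, and our proof of Theorem~\ref{mainth} follows his method of splitting a smooth presentation into an \'etale morphism and a morphism with connected fibers \cite{Rsheaves}. Liftings that preserve the generic point were constructed over discrete valuation rings by Bresciani and Vistoli for tame proper morphisms \cite{BV}, and by Bejleri, Inchiostro and Satriano for good moduli spaces \cite{BIS}. In their situations the lifting is defined on a root stack. Theorem~\ref{liftth} needs no tameness or reductivity, but gives no such description.

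\subsection{The structure of the paper}
Section~\ref{prelimsec} fixes the terminology and lists the results we quote. In Section~\ref{pairsec} we show that an ideal on a presentation can be made invertible at the generic points of the fibers by blowing up the stack, and we deduce the characterization of Pr\"ufer pairs. In Section~\ref{valsec} we construct valuation stacks. First we find an algebraic model on which a given valuation is flat, and then we use Zorn's lemma to choose a valuation at which such a model can be localized. The valuative criteria are proved in \S\ref{critsec}.

\section{Preliminaries}\label{prelimsec}

\subsection{Algebraic stacks}

\subsubsection{Conventions}
We use the definitions of \cite{stacks}. \emph{All stacks are algebraic and qcqs}, and hence so are all morphisms between them. Representable means representable by algebraic spaces, and diagrams commute up to a given $2$-isomorphism. A \emph{presentation} is a smooth surjective morphism from an affine scheme. Modules, ideals and algebras are quasi-coherent.

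\subsubsection{Topology}\label{topsec}
The space $|X|$ is spectral. We write $x\succeq y$ if $y$ is a specialization of $x$. Flat morphisms are generizing, and the image of any morphism is pro-constructible. Schematic images commute with flat base change, and their points are the specializations of the points of the set-theoretic image. Compactness of the constructible topology will be used in the following form.
\begin{itemize}
\item[(C)] A pro-constructible set which is disjoint from a quasi-compact generizing set $U$ is disjoint from a quasi-compact open neighborhood of $U$.
\end{itemize}
This applies, in particular, when $U$ is the set of generalizations of a point.

\subsubsection{Zariski points}\label{pointsec}
A stack $\eta$ is a \emph{point} if it is a gerbe over the spectrum of a field $k(\eta)$. Such a stack is smooth of finite type over $k(\eta)$, and any morphism to it is flat. A \emph{Zariski point} of $X$ is a monomorphism $\eta\to X$ from a point. Each $x\in|X|$ is represented by a unique Zariski point, its residual gerbe, and any morphism from the spectrum of a field with image $x$ factors through it \cite[Theorem~B.2]{Rdev}. An integral stack has a dense open substack which is a gerbe over an affine scheme \cite[Tag 06RC]{stacks}, and its generic Zariski point is the limit of such substacks.

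\subsubsection{Approximation}\label{approxsec}
We quote two theorems of Rydh.

(i) Any module on a stack is the filtered union of its finitely generated submodules \cite{Rsheaves}. Hence a closed set with quasi-compact complement is the zero set of a finitely generated ideal, and finitely generated ideals extend from quasi-compact open substacks.

(ii) Any stack is affine over a stack of finite presentation over $\bfZ$. Any morphism $Y\to X$ is a filtered limit of finitely presented morphisms $Y_\lambda\to X$ with affine transition morphisms \cite[Theorem~A, Corollary~C]{Rabs}. If $Y\to X$ is representable and separated then so is $Y_\lambda\to X$ for large $\lambda$ \cite[Theorem~C]{Rapr}.

For spreading out finitely presented stacks, morphisms and their properties we refer to \cite[Appendix~B]{Rapr}.

\subsection{Modifications}

\subsubsection{Admissibility}
Let $U\subseteq|X|$ be quasi-compact and generizing. It is \emph{schematically dense} if all its quasi-compact open neighborhoods are. A morphism $Y\to X$ is \emph{$U$-admissible} if the preimage of $U$ is schematically dense in $Y$. By (C), these properties pass to stacks flat over $X$ and over $Y$, respectively. An ideal on an $X$-stack is \emph{$U$-trivial} if it is the unit ideal at all points over $U$.

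A \emph{pro-open immersion} is a flat monomorphism. As our morphisms are quasi-compact, this agrees with the definition in \cite{TT}, see \cite[Theorem~3.2.5]{TT}. A surjective pro-open immersion is an isomorphism \cite[Tag 0B8C]{stacks}.

A \emph{$U$-quasi-modification} is a representable, separated, $U$-admissible morphism of finite type which is an open immersion over a neighborhood of $U$. It is a \emph{$U$-modification} if it is proper and is an isomorphism over a neighborhood of $U$.

\subsubsection{Blow ups}\label{blowsec}
A \emph{$U$-admissible blow up} is the blow up of a finitely generated $U$-trivial ideal. Let $b\colon X'=\Bl_I(X)\to X$ be one, and let $J'\subseteq\calO_{X'}$ be finitely generated and $U$-trivial. Then
\begin{equation}\label{bloweq}
J'\cdot I^n\calO_{X'}=J\calO_{X'}
\end{equation}
for some $n$ and some finitely generated $U$-trivial ideal $J\subseteq\calO_X$. Indeed, for large $n$ the preimage of $b_*(J'I^n)$ in $I^n$ satisfies (\ref{bloweq}), as one checks on a presentation, and \S\ref{approxsec}(i) provides a finitely generated subideal which will do. It follows that $\Bl_{J'}(X')=\Bl_{IJ}(X)$, so $U$-admissible blow ups are closed under composition.

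\subsection{Gauss points}

\subsubsection{The definition}\label{gausssec}
Let $P\to X$ be smooth and representable. A point of $P$ is a \emph{Gauss point} if it is the image of a generic point of $P\times_X\Spec L$ for a field $L$. There are Gauss points over each point in the image of $P$. For any $X'\to X$, the Gauss points of $P\times_XX'\to X'$ map to Gauss points of $P\to X$. An \'etale morphism $P'\to P$ preserves and reflects Gauss points.

Let $S$ be a smooth scheme over a valuation ring $V$, and let $\sigma$ be a Gauss point over the closed point. Then $\calO_{S,\sigma}$ is a valuation ring and $\Spec\calO_{S,\sigma}\to\Spec V$ is bijective. For an affine space this is the Gauss valuation, and the general case follows by choosing \'etale coordinates and using \cite[Lemma~2.2.6]{TT}. Combining Gauss extensions with algebraic ones, we also see that $V$ extends to any larger field \emph{without changing its spectrum}.

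\subsubsection{Content}\label{contentsec}
A smooth morphism $P\to X$ from an affine scheme factors as $P\to E\to X$, where $E\to X$ is representable, \'etale and of finite presentation, and $P\to E$ is smooth and surjective with geometrically connected fibers \cite[6.8]{LMB}, \cite[Theorem~2.5.2]{Rom}. The morphisms $P\to X$ and $P\to E$ have the same Gauss points.

The morphism $P\to E$ is pure. Hence, by \cite[Theorem~6.3]{Rsheaves}, for any ideal $I\subseteq\calO_P$ there is a smallest ideal $c(I)\subseteq\calO_E$ with $I\subseteq c(I)\calO_P$. We call it the \emph{content} of $I$. It is finitely generated if $I$ is, and it commutes with arbitrary base change on $E$.

\section{Pr\"ufer algebraic stacks and pairs}\label{pairsec}

\subsection{Definitions and formulations of main results}

\subsubsection{Semivaluation pairs}\label{semisec}
Let $B$ be a local ring with maximal ideal $\gtm$, and let $A\subseteq B$ be the preimage of a valuation ring of $B/\gtm$. We call $(\Spec A,\Spec B)$ a \emph{semivaluation pair}. The local case of \cite[Theorem~4.1.11]{TT} reads as follows. Let $A$ be a local ring, and let $U\subseteq\Spec A$ be quasi-compact, generizing and schematically dense. Then $(\Spec A,U)$ is a semivaluation pair if and only if all finitely generated $U$-trivial ideals are invertible. In this case, a $U$-admissible $A$-scheme is flat as soon as it is flat at the points over $U$.

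\subsubsection{Pr\"ufer pairs}
Let $U\subseteq|X|$ be quasi-compact, generizing and schematically dense. The pair $(X,U)$ is \emph{Pr\"ufer} if each $U$-modification of $X$ is an isomorphism. An integral stack with generic point $\eta$ is \emph{Pr\"ufer} if $(X,\eta)$ is. For a morphism $\Spec A\to X$ we write $U_A$ for the preimage of $U$.

\begin{theor}\label{mainth}
Let $X$ be a qcqs algebraic stack, and let $U\subseteq|X|$ be a quasi-compact, schematically dense, generizing subset. The following conditions are equivalent.
\begin{enumerate}
\setcounter{enumi}{-1}
\item $X$ is covered by the images of flat morphisms $\Spec A\to X$ for which $(\Spec A,U_A)$ is a semivaluation pair.
\item For some presentation $P\to X$, the pair $(\Spec A,U_A)$ is a semivaluation pair whenever $A$ is the local ring of a Gauss point of $P$.
\item The same holds for every smooth morphism $P\to X$ from an affine scheme.
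\item Every $U$-admissible morphism of stacks $Y\to X$ which is flat at the points over $U$ is flat.
\item Every representable, separated, $U$-admissible morphism $Y\to X$ which is a pro-open immersion over a pro-open substack containing $U$ is a pro-open immersion.
\item Every $U$-quasi-modification of $X$ is an open immersion.
\item The pair $(X,U)$ is Pr\"ufer.
\item Every $U$-admissible blow up of $X$ is an isomorphism.
\item Every finitely generated $U$-trivial ideal on $X$ is invertible.
\end{enumerate}
If they hold then $U$ is the image of an affine pro-open immersion.
\end{theor}

\begin{cor}\label{prufcor}
For an integral stack $X$ the following conditions are equivalent.
\begin{enumerate}
\item $X$ is Pr\"ufer.
\item For one, equivalently every, presentation of $X$, the local rings of the Gauss points are valuation rings.
\item $X$ is covered by the images of flat morphisms from spectra of valuation rings.
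\item Every non-zero finitely generated ideal on $X$ is invertible.
\end{enumerate}
\end{cor}

All points of an \'etale presentation are Gauss points, so for algebraic spaces we recover \cite[Theorem~4.1.11]{TT}, and for Deligne--Mumford stacks that theorem holds word for word. Representability cannot be dropped from conditions (4)--(6) of Theorem~\ref{mainth}, as the root stacks of a discrete valuation ring show. The restriction to Gauss points cannot be dropped either.

\begin{exam}\label{irrex}
Let $k$ be a field, let $\Lambda=\bfZ+\bfZ\sqrt2\subset\mathbf R$, and set $X=[\Spec k[\Lambda_{\ge0}]/\bfG_m^2]$, where the action is given by the $\Lambda$-grading. A non-zero finitely generated homogeneous ideal is generated by one monomial, so $X$ is Pr\"ufer. It has two points: the open point $\Spec k$ and a closed point with stabilizer $\bfG_m^2$. A presentation has relative dimension at least two near any point over the closed point. Its generic fiber is an open subscheme which is smooth over $k$ and has dimension at least two. Thus no presentation of $X$ is a Pr\"ufer scheme.
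\end{exam}

\subsection{Principalization}

\subsubsection{The \'etale case}
The following lemma is close to \cite[Proposition~4.14]{Rtame} and to the last step of the proof of \cite[Theorem~4.1.11]{TT}. We include a proof.

\begin{lem}\label{etlem}
Let $W\subseteq X$ be quasi-compact and open, let $E\to X$ be representable, \'etale and of finite presentation, and let $I\subseteq\calO_E$ be finitely generated and $W$-trivial. Then $I$ becomes invertible after a $W$-admissible blow up of $X$.
\end{lem}
\begin{proof}
After a first blow up, $X\setminus W=V(\pi)$ for an invertible ideal $\pi$. Further $W$-admissible blow ups keep $W$ schematically dense, so they preserve invertibility of $W$-trivial ideals. Since $E$ is a constructible sheaf, there are quasi-compact opens $W=X_0\subseteq\dots\subseteq X_l=X$ such that $E$ is finite of constant degree over each reduced stratum $X_i\setminus X_{i-1}$ \cite[\S4]{Rdev}. Centers of blow ups extend from $X_i$ to $X$. By induction we may therefore assume that $I$ is invertible over a quasi-compact open $X_-\supseteq W$, and that $E$ is finite of degree $d\ge1$ over $Z=X\setminus X_-$.

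Choose $n$ with $\pi^n\calO_E\subseteq I$, and a finitely generated ideal $L\subseteq(\pi^n:I)$ which equals $(\pi^n:I)$ over $X_-$. Then $IL=\pi^nK$, where $K$ is finitely generated and $X_-$-trivial. A factor of an invertible ideal is invertible, so it suffices to make $K$ invertible.

Let $G$ be the open substack of the $d$-th fiber power of $E$ over $X$ obtained by removing the tuples that lie over $Z$ and have two equal entries. Consider the ideal $K_G=\prod_{i=1}^d{\rm pr}_i^*K$ on $G$. The stack $G\times_XG$ is covered by its part over $X_-$ and by the graphs of the permutations, and these graphs are open. On each of these opens the two pullbacks of $K_G$ agree. Hence $K_G$ descends, along the \'etale covering $G\amalg X_-\to X$, to a finitely generated $X_-$-trivial ideal $J$ on $X$. Blowing up $J$ makes $K_G$ invertible, and hence also ${\rm pr}_1^*K$. As ${\rm pr}_1\colon G\to E$ is \'etale and its image contains all points over $Z$, the ideal $K$ becomes invertible.
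\end{proof}

\begin{prop}\label{princprop}
Let $U\subseteq|X|$ be quasi-compact and generizing, let $P\to X$ be a smooth morphism from an affine scheme, and let $I\subseteq\calO_P$ be a finitely generated ideal which is trivial at the Gauss points over $U$. Then there is a $U$-admissible blow up $X'\to X$ such that, near the Gauss points of $P'=P\times_XX'$, the ideal $I\calO_{P'}$ coincides with an invertible $U$-trivial ideal.
\end{prop}
\begin{proof}
Factor $P\to E\to X$ as in \S\ref{contentsec}. Since $I\subseteq c(I)\calO_P$, the content $c(I)$ is $U$-trivial. By (C) it is $W$-trivial for a quasi-compact open $W\supseteq U$. By Lemma~\ref{etlem} there is a $W$-admissible blow up $X'$ such that the pullback $c$ of $c(I)$ to $E'=E\times_XX'$ is invertible.

Content commutes with base change, so $c$ is the content of $I\calO_{P'}$. Write $I\calO_{P'}=cI_1$. Minimality of $c$ gives $c\subseteq c\cdot c(I_1)$, so $c(I_1)=\calO_{E'}$. By base change again, $I_1$ is non-zero on each fiber of $P'\to E'$. These fibers are integral, so $I_1$ is trivial at their generic points. Thus $I\calO_{P'}=c\calO_{P'}$ near the Gauss points.
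\end{proof}

\begin{cor}\label{qmodcor}
Let $Y\to X$ be representable, separated and of finite type, and suppose that it is an open immersion over a quasi-compact open $W\subseteq X$. Then there is a $W$-admissible blow up $X'\to X$ such that the schematic closure of $Y\times_XW$ in $Y\times_XX'$ maps to $X'$ by an open immersion.
\end{cor}
\begin{proof}
We may assume that $X\setminus W$ is the support of a Cartier divisor. For algebraic spaces the assertion is \cite[5.7.11]{RG}, see also \cite[\S A.5]{CLO}. So for a presentation $P\to X$ it holds over some $W$-admissible blow up $\Bl_I(P)$.

Choose $X'$ for the ideal $I$ by Proposition~\ref{princprop}, and let $P''\subseteq P'$ be an open neighborhood of the Gauss points on which $I$ is invertible. Then $P''\to X'$ is smooth and surjective, and $P''\to P$ factors through $\Bl_I(P)$. Pull back to $P''$ the closure formed over $\Bl_I(P)$. The result is closed in $Y\times_XP''$, agrees with $Y\times_XP''$ over $W$, and is open in $P''$. In particular it is $W$-admissible, so it is the closure formed over $P''$. The claim follows by descent.
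\end{proof}

\subsection{Proofs}

\subsubsection{Proof of Theorem~\ref{mainth}}
The implications $(2)\Ra(1)\Ra(0)$ and $(5)\Ra(6)\Ra(7)\Ra(8)$ are immediate.

$(0)\Ra(3)$. Flatness may be checked after the base changes $\Spec A\to X$ of (0), and on presentations of the stacks $Y\times_X\Spec A$. These presentations are $U_A$-admissible and flat over $U_A$, so \S\ref{semisec} applies.

$(3)\Ra(4)$. The morphism $Y\to X$ is flat by (3). Hence $Y\times_XY$ is flat over $X$, and so it is $U$-admissible. The diagonal of $Y\to X$ is a closed immersion whose ideal vanishes at the points over $U$. This ideal is therefore zero, and $Y\to X$ is a monomorphism.

$(4)\Ra(5)$. A $U$-quasi-modification is a pro-open immersion of finite type which is an open immersion over a dense quasi-compact open. Such a morphism is an open immersion by \cite[Corollary~3.5.9]{TT}, applied on a presentation of $X$.

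$(8)\Ra(2)$. Let $p\in P$ be a Gauss point and $A=\calO_{P,p}$. By \S\ref{semisec} it suffices to show that any finitely generated $U_A$-trivial ideal $I_p\subseteq A$ is invertible. By (C) and \S\ref{approxsec}(i) there is a finitely generated $U$-trivial ideal $J\subseteq\calO_X$ with $JA\subseteq I_p$. Extend $I_p$ to a finitely generated ideal on $P$ and add $J\calO_P$ to it. This gives a $U$-trivial ideal $I$ with stalk $I_p$. By (8), the blow up provided by Proposition~\ref{princprop} is an isomorphism, so $I_p$ is invertible.

Finally, assume (8). Each quasi-compact open neighborhood of $U$ is the complement of a Cartier divisor, and so is affine over $X$. The limit of these neighborhoods is an affine flat monomorphism with image $U$.\qed

\subsubsection{Proof of Corollary~\ref{prufcor}}
The equivalence of (1) and (4) is part of the theorem, and $(2)\Ra(3)$ is clear. A valuation ring forms a semivaluation pair with any of its localizations at a prime, so (3) implies condition (0) of the theorem.

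Assume (1), and let $p$ be a Gauss point of a presentation $P$. By the theorem, $\calO_{P,p}$ forms a semivaluation pair with a local ring $\calO_{P,u}$ of the generic fiber $P\times_X\eta$. We must show that $\calO_{P,u}$ is a field. The generic fiber is smooth of finite type over $k(\eta)$. If $u$ were not one of its generic points, some function $h$ on $P$ would vanish at $u$ and at none of these generic points. By Proposition~\ref{princprop} and (4), the ideal $(h)$ would be $\eta$-trivial near $p$. This contradicts $u\succeq p$.\qed

\section{Valuation algebraic stacks}\label{valsec}

\subsection{Valuative diagrams}

\subsubsection{Basic definitions}
A \emph{valuation stack} is an integral Pr\"ufer stack $T$ with a unique closed point. By Corollary~\ref{prufcor}, this means that $T$ admits a flat surjective morphism from the spectrum of a valuation ring. So $|T|$ is totally ordered by specialization, and we call its dimension the \emph{height} of $T$.

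A \emph{valuative diagram} $\rho$ of $f\colon Y\to X$ consists of a valuation stack $T$ with generic point $\eta$ and compatible morphisms $\eta\to Y$ and $T\to X$. A \emph{lifting} is a morphism $T\to Y$ compatible with both. Let $\Gamma_\rho$ be the schematic image of $\eta\to T\times_XY$, and let $T_\rho\subseteq|T|$ be the image of $\Gamma_\rho$. We say that $\rho$ is
\begin{itemize}
\item \emph{Zariski} if $\eta\to Y$ is a Zariski point,
\item \emph{classical} if $T$ is the spectrum of a valuation ring,
\item \emph{complete} if $T_\rho=|T|$,
\item \emph{adic} if $T_\rho=\{\eta\}$.
\end{itemize}

\begin{lem}\label{diaglem}
Let $\rho$ be a valuative diagram of $f$.

(i) The morphism $\Gamma_\rho\to T$ is flat. If $T'\to T$ is a dominant morphism of valuation stacks and $\rho'$ is the induced diagram, then $\Gamma_{\rho'}=\Gamma_\rho\times_TT'$.

(ii) Assume that $f$ is representable and separated. Then $\rho$ has at most one lifting, up to a unique isomorphism, and it has one if and only if it is complete. It is adic if and only if $\eta\to T\times_XY$ is a closed immersion.

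(iii) A morphism $f$ is universally closed if and only if all its classical diagrams are complete.
\end{lem}
\begin{proof}
(i) Both $\Gamma_\rho$ and $T'$ are $\eta$-admissible, and hence flat over $T$ by Theorem~\ref{mainth}(3). The generic point of $T'$ is schematically dense in $\eta\times_TT'$, so the equality follows by flat base change.

(ii) The section $\eta\to\eta\times_XY$ is a closed immersion, so $\Gamma_\rho\to T$ is an isomorphism over $\eta$. It is a pro-open immersion by Theorem~\ref{mainth}(4). Liftings are the same as sections of this morphism, and the assertions follow.

(iii) The direct implication is clear. Suppose that a classical diagram over $V$ is complete. On a presentation of $\Gamma_\rho$, choose a valuation ring realizing a specialization from a generic point to a point over the closed point of $V$. After enlarging its fraction field, we get a lifting over a valuation ring dominating $V$. So the converse is the usual criterion \cite[Tag 0CLW]{stacks}.
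\end{proof}

\subsubsection{An obstruction}
In an algebraic space, any specialization $\eta\succ\xi$ is realized by a valuation space with generic point $\eta$ \cite[Corollary~5.2.4]{TT}. The following example, a relative of \cite[\S3.3.2]{TT}, shows that this is false for stacks.

\begin{exam}\label{badex}
Let $X=[\bfA^2_\bfC/\bfG_a]$, where $t\cdot(x,y)=(x,y+tx)$. Its generic point is $\eta=\Spec\bfC(x)$. Let $\xi$ be the generic point of the divisor $x=0$. We claim that no morphism $T\to X$ from a valuation stack is an isomorphism on the generic points and takes the closed point to $\xi$.

Suppose there is one, and let $\Spec A\to T$ be a presentation. Then $A$ is a $\bfC[x]_{(x)}$-algebra. It embeds into the ring of functions on $\Spec A\times_T\eta$, which is a finitely generated $\bfC(x)$-algebra. Elements of $A$ that are linearly independent over $\bfC$ modulo $x$ are linearly independent over $\bfC(x)$. Hence $A/xA$ has countable dimension over $\bfC$. On the other hand, $y$ is a function on the closed substack $x=0$, and the non-empty scheme $\Spec(A/xA)$ maps to $\xi$. So $A/xA$ contains $\bfC(y)$, whose dimension is uncountable.
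\end{exam}

\subsection{Existence of valuation stacks}

\subsubsection{Flat models}
Although a valuation need not descend to a valuation stack, it can always be made flat over a suitable algebraic model. Step 3 of the proof below is adapted from Weil's treatment of birational group laws, see \cite{Weil} and \cite{ER}.

\begin{prop}\label{modelprop}
Let $\eta\to X$ be a representable separated morphism from a point. Let $V$ be a valuation ring of height one with fraction field $K$, and let $\Spec K\to\eta$ and $\Spec V\to X$ be compatible morphisms. Then $\eta\to X$ factors as a schematically dense open immersion $\eta\into M$ followed by a representable separated morphism $M\to X$, in such a way that $\Spec K\to\eta$ extends to a flat $X$-morphism $\Spec V\to M$.
\end{prop}
\begin{proof}
\emph{Step 1. The chart.} Choose a presentation $P\to X$, an affine \'etale presentation $P'\to P\times_X\Spec V$, and a generic point $g$ of the closed fiber of $P'$. By \S\ref{gausssec}, $V'=\calO_{P',g}$ is a valuation ring of height one dominating $V$. The algebraic space $\eta\times_XP$ is smooth of finite type over $k(\eta)$, and the generic fiber of $P'$ is flat over it. So the generic point of $\Spec V'$ maps to the generic point of an integral affine open $Q^0=\Spec B$ of $\eta\times_XP$.

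Set $F=\Frac B$ and $\calV=V'\cap F$. If $\calV=F$ then $\Spec V'\to X$ lifts to $\eta$, and $M=\eta$ works by Lemma~\ref{diaglem}. So assume that $\calV$ has height one. By Abhyankar's inequality, its value group has finite rational rank modulo the values of $k(\eta)^\times$. After localizing $B$, we may thus assume that each value has a positive multiple which is the value of a unit of $B$. Fix a unit $\pi$ of $B$ of positive value. Set $A=B\cap\calV$ and $Q=\Spec A$, and let $q\in Q$ be the center of $\calV$. Then
\begin{equation}\label{charteq}
A[1/\pi]=B,\qquad A_q=\calV,\qquad A/\pi^nA\into\calV/\pi^n\calV\quad\text{for all }n.
\end{equation}
Only the second equality needs a comment. Given $b_1/b_2\in\calV$ with $b_i\in B$, choose $u\in B^\times$ and $n\ge1$ such that $ub_2^n$ has value zero, and write $b_1/b_2=ub_1b_2^{n-1}/ub_2^n$. The ring $\calO(P)$ maps to both $B$ and $V'$, so we have morphisms $\Spec V'\to Q\to P$.

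Since $\eta\to X$ is representable and separated, $R^0=Q^0\times_\eta Q^0$ is closed in $Q^0\times_XQ^0$. Let $R$ be its schematic closure in the algebraic space $Q\times_XQ$, with projections $s,t\colon R\to Q$. The morphisms
$$\alpha\colon R\to Q\times_XP,\qquad\beta\colon R\to P\times_XQ$$
are affine, and they restrict to open immersions on $R^0$. Our goal is to show that $R$ becomes a smooth groupoid after shrinking $Q$ around $q$.

\emph{Step 2. If $r\in R$ satisfies $s(r)\succeq q$, and $\alpha(r)$ is a Gauss point of $Q\times_XP\to Q$, then $\alpha$ is \'etale at $r$.}

Choose an affine \'etale neighborhood $(S=\Spec C,\sigma)$ of $\alpha(r)$. Let $\Spec C'$ and $S^0$ be the base changes to $S$ of $R$ and $R^0$. We will show that $C'=C$ after shrinking $S$ around $\sigma$.

The scheme $S^0$ is a quasi-compact open of $\Spec C[1/\pi]$. It is schematically dense in $\Spec C'$, which has a point over $\sigma$. So $S^0$ contains a generalization of $\sigma$. By \S\ref{gausssec}, $\calO_{S,\sigma}$ is a valuation ring and $\calO_{S,\sigma}[1/\pi]$ is a field. Hence only one generalization of $\sigma$ lies in $\Spec C[1/\pi]$, and by (C) we may shrink $S$ so that $S^0=\Spec C[1/\pi]$. Now $C\subseteq C'\subseteq C[1/\pi]$. If $s(r)$ is the generic point of $Q$ then we can invert $\pi$ and are done.

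Let $s(r)=q$. The ring $C'\otimes_C\calO_{S,\sigma}$ lies between $\calO_{S,\sigma}$ and its fraction field, and it has a prime over $\sigma$. It therefore equals $\calO_{S,\sigma}$. Shrink $S$ so that its fiber over $q$ is integral, and consider the homomorphisms
$$C/\pi^n\to(C\otimes_A\calV)/\pi^n\to\calO_{S,\sigma}/\pi^n.$$
The first is injective by (\ref{charteq}) and the flatness of $C$. The second is a localization at elements which are non-zero-divisors on the only fiber of a smooth $\calV/\pi^n$-algebra, so it is injective by \cite[11.3.7]{EGA}. If $c/\pi^n\in C'$ with $c\in C$, then $c\in\pi^n\calO_{S,\sigma}$, and hence $c\in\pi^nC$. Thus $C'=C$.

By symmetry, the corresponding statement holds for $\beta$ and $t$.

\emph{Step 3. If $s(r)\succeq q$ and $t(r)\succeq q$ then $s$ and $t$ are smooth at $r$.}

Let $\Omega\subseteq R$ be the open locus where $\alpha$ and $\beta$ are both \'etale. It contains $R^0$, and $s$ and $t$ are smooth on it. We first show that $q\in s(\Omega)$. Let $V''$ be the local ring of $P'\times_VP'$ at a generic point of the closed fiber lying over $(g,g)$. The two projections to $\Spec V'$ define a morphism $\Spec V''\to Q\times_XQ$. It takes the generic point to $R^0$, so it factors through $R$. Let $\omega$ be the image of the closed point. Then $s(\omega)=t(\omega)=q$. The chosen point of $P'\times_VP'$ is a Gauss point for both projections, so $\alpha(\omega)$ and $\beta(\omega)$ are Gauss points by \S\ref{gausssec}. By Step 2, $\omega\in\Omega$. As $s(\Omega)$ is open, it contains $t(r)$.

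Both $R\times_{t,Q,s}\Omega$ and $R\times_{t,Q,t}\Omega$ are closed subspaces of $Q\times_X\Omega$. Since $s$ and $t$ are flat on $\Omega$, each of them is the schematic closure of $Q^0\times_\eta Q^0\times_\eta Q^0$. So they are the same space $\Theta$. The two descriptions give two smooth projections $\phi,\psi\colon\Theta\to R$, and $s\phi=s\psi$. Informally, $\phi(r,\omega')=r$ and $\psi(r,\omega')$ is the composition of the arrows $r$ and $\omega'$.

Let $\theta$ be a Gauss point of $\phi$ over $r$. The morphism $\alpha\psi$ is the composition
$$\Theta\longrightarrow R\times_XP\xrightarrow{\ s\times{\rm id}\ }Q\times_XP,$$
in which the first arrow is a base change of $\alpha|_\Omega$ and hence \'etale. So $\alpha\psi(\theta)$ is a Gauss point over $s(r)$. By Step 2, $s$ is smooth at $\psi(\theta)$. Hence $s\phi=s\psi$ is smooth at $\theta$, and since $\phi$ is smooth, $s$ is smooth at $r$. The argument for $t$ is symmetric.

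\emph{Step 4. The quotient.} The locus where $s$ or $t$ is not smooth is closed in $R$. By Step 3 and the compactness of the constructible topology, there is an affine neighborhood $Q_1$ of $q$ such that both projections of $R_1=R\cap(Q_1\times_XQ_1)$ are smooth. By flatness, the preimage of $R^0\times_{Q^0}R^0$ is schematically dense in $R_1\times_{Q_1}R_1$. So the closed subspace $R_1$ is stable under composition in the groupoid $Q_1\times_XQ_1$. Likewise it contains the identity and is stable under inversion.

Set $M=[Q_1/R_1]$. The diagonal of $M\to X$ is a closed immersion, so this morphism is representable and separated. The image of $Q_1\cap Q^0$ is a schematically dense open substack isomorphic to $\eta$. Finally, $\Spec V'\to Q_1\to M$ is flat because $A_q=\calV$. By Lemma~\ref{diaglem} it descends to a morphism $\Spec V\to M$, which is flat as well.
\end{proof}

\subsubsection{Localization}
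In view of Example~\ref{badex}, the model $M$ cannot always be localized at the center of $V$. We now show that localization is possible for a well-chosen valuation.

\begin{prop}\label{localprop}
Let $M$ be a stack containing a point $\eta\ne M$ as a schematically dense open substack. Then there are a valuation stack $T$ of height one and a representable separated morphism $T\to M$ which is an isomorphism over $\eta$.
\end{prop}
\begin{proof}
After a blow up, $M\setminus\eta=V(\pi)$ for an invertible ideal $\pi$. Call a representable separated morphism $N\to M$ a \emph{model} if $\eta$ lifts to a schematically dominant morphism $\eta\to N$. A model is an isomorphism over $\eta$, and $\pi\calO_N$ is invertible.

A \emph{test} on $N$ is a morphism $v\colon\Spec V\to N$, where $V$ is a valuation ring of height one, which takes the generic point to $\eta$ and the closed point into $V(\pi)$. The image of the closed point is the \emph{center} of $v$. For a finitely generated ideal $I\subseteq\calO_N$, let $v(I)\in[0,\infty]$ be the value of $IV$, normalized by $v(\pi)=1$. We will use the following fact.
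\begin{itemize}
\item[$(*)$] Let $S\to N$ be a presentation, and let $z_0\succ z$ be points of $S$ with $z_0\notin V(\pi)$ and $z\in V(\pi)$. Then some test factors through the closure of $z_0$ in $S$, and takes the closed point to a generalization of $z$.
\end{itemize}
To see this, realize $z_0\succ z$ by a valuation ring, localize it at the radical of $\pi$, and divide by $\bigcap_n\pi^n$. In particular, each point of $V(\pi)$ is a specialization of the center of a test.

\emph{Step 1. A maximal affine model.} Consider the subalgebras $\calA\subseteq\bigcup_n\pi^{-n}$ with $\pi\calA\ne\calA$. By quasi-compactness they are closed under unions of chains, so there is a maximal one. Let $N$ be its relative spectrum. This is a model with $V(\pi)\ne\emptyset$, so it carries tests.

Let $I\subseteq\calO_N$ be finitely generated, and suppose that $v(I)\ge m/n$ for a test $v$ and integers $m\ge0$, $n\ge1$. Then $v$ lifts to the spectrum of $\calA[I^n\pi^{-m}]$, so $\pi$ does not generate the unit ideal there. By maximality $I^n\subseteq\pi^m\calA$, and hence $v'(I)\ge m/n$ for all tests $v'$. Thus $v(I)$ is independent of the test $v$.

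\emph{Step 2. On any model $N'$ over $N$, all tests have the same center.} By \S\ref{approxsec}(i) it suffices to show that $v(J)$ is independent of $v$ for each non-zero finitely generated ideal $J$ on $N'$. Such an ideal is $\eta$-trivial. By \S\ref{approxsec}(ii), and after passing to schematic images, $J$ comes from a model of finite type over $N$. So we may assume that $N'\to N$ is of finite type.

By Corollary~\ref{qmodcor}, the strict transform of $N'$ is open in an $\eta$-admissible blow up $\Bl_I(N)$. All tests on $N'$ lift to this strict transform. Extend the pullback of $J$ to $\Bl_I(N)$, and apply (\ref{bloweq}). We get an integer $n$ and a finitely generated ideal $J_1\subseteq\calO_N$ such that $v(J)=v(J_1)-nv(I)$ for all tests $v$ on $N'$. The right-hand side is independent of $v$ by Step 1.

\emph{Step 3. Passage to the limit.} Apply Proposition~\ref{modelprop} to $\eta\to N$ and any test on $N$. We obtain a model $N'$ with a flat test $\Spec V\to N'$. Let $\xi$ be its center. By Step 2 and $(*)$, the closed set $V(\pi)\subset|N'|$ is the closure of $\xi$. By \S\ref{pointsec} we may shrink $N'$ so that $V(\pi)$, with its reduced structure, is a gerbe over the spectrum of a domain $D$.

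For $0\ne a\in D$, let $N'_a\subseteq N'$ be the complement of the zero set of $a$ in $V(\pi)$. We claim that $N'_a\to N'$ is affine. Let $S\to N'$ be a presentation on which $\pi$ is principal, and lift the pullback of $a$ to a function $h$ on $S$. The constructible set $Z=V(h)\setminus V(\pi)$ is closed. Otherwise one of its points would specialize into $V(\pi)$, and $(*)$ would give a test whose center lies in the zero set of $a$, contradicting Step 2. Now $S$ is covered by the opens $S\setminus V(\pi)$ and $S\setminus Z$. The preimage of $N'_a$ contains the first, and it meets the second in the locus $h\ne0$. This proves the claim.

Hence $T=\lim_aN'_a$ is an algebraic stack, and $T\to N'$ is an affine pro-open immersion with image $\{\eta,\xi\}$. The flat test factors through $T$ and is surjective onto it. So $T$ is a valuation stack of height one.
\end{proof}

\subsubsection{Extending stabilizers}
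The next lemma will reduce arbitrary morphisms from a point to representable ones. It uses dilatations, as in \cite[\S3.2]{BLR}.

\begin{lem}\label{grouplem}
Let $\eta$ be a point, let $V$ be a valuation ring of height one with fraction field $K$, and let $\Spec K\to\eta$ be a morphism. After replacing $K$ by a finite extension and $V$ by an extension of it, there is an open immersion $\eta\into X_1$ such that $\Spec K\to X_1$ extends to $\Spec V$.
\end{lem}
\begin{proof}
Since $\eta$ is smooth over $k=k(\eta)$, it has a point $\Spec k'\to\eta$ with $k'/k$ finite and separable. After a finite extension of $K$, the morphism $\Spec K\to\eta$ factors through this point. Set $V_0=V\cap k'$. If $V_0=k'$ then we take $X_1=\eta$. Otherwise $k'=V_0[1/\pi]$ for some $\pi$ of positive value.

By separability, $\Spec k'\times_\eta\Spec k'=G\amalg R'$, where $G$ is the automorphism group of the chosen point. It is a group scheme of finite type over $k'$, because quasi-separated group algebraic spaces over a field are separated schemes. Suppose that $G$ extends to a flat, finitely presented group scheme $\calG$ over $V_0$. Then $\calG\amalg R'\rightrightarrows\Spec V_0$ is a flat groupoid of finite presentation. Its quotient is algebraic by \cite[Tag 06FI]{stacks}, and it can serve as $X_1$.

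To construct $\calG$, choose an affine neighborhood $\Spec C$ of the identity $e$, and generators $x_1,\dots,x_l$ of $C$ that vanish at $e$. Set $C_n=V_0[x_1/\pi^n,\dots,x_l/\pi^n]\subset C$. This algebra is flat and of finite type over $V_0$, hence finitely presented \cite[3.4.7]{RG}. Let $\calG$ be obtained by gluing $G$ and $\Spec C_n$ along $\Spec C$.

Let $\delta(a,b)=ab^{-1}$. There is $g\in C\otimes_{k'}C$ with $g(e,e)=1$ such that $\delta$ maps the locus $g\ne0$ to $\Spec C$ and $\delta^*x_i=h_i/g$. Here $h_i$ is the sum of $x_i\otimes1-1\otimes x_i$ and of terms of order at least two in the generators. For large $n$, the elements $(g-1)/\pi$ and $h_i/\pi^n$ lie in $C_n\otimes_{V_0}C_n$. Then $\delta$ extends to a morphism from a neighborhood of the closed fiber of $\calG\times_{V_0}\calG$ to $\Spec C_n$, and hence to a morphism $\calG\times_{V_0}\calG\to\calG$. The section $e$ extends too. The group axioms hold on the generic fiber. They hold near the closed fiber by flatness, as $\Spec C_n$ is separated.
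\end{proof}

\begin{theor}\label{existth}
Let $f\colon Y\to X$ be a morphism of stacks, and let $\eta\to Y$ be a morphism from a point. Assume that $f$ has a classical adic diagram of height one in which the morphism to $Y$ factors through $\eta$. Then $\eta\to Y$ is part of an adic diagram $(\eta\to Y,\ T\to X)$ of height one. If $\eta\to X$ is representable and separated then $T\to X$ can be chosen representable and separated.
\end{theor}
\begin{proof}
Let $\rho$ be the given diagram and $V$ its valuation ring. If $\eta\to X$ is representable and separated, we apply Proposition~\ref{modelprop} to it. In general, we extend $V$ and choose $X_1$ as in Lemma~\ref{grouplem}, and we apply the proposition to $\eta\to X\times X_1$. This morphism is representable and separated. Indeed, it is the composition of a section $\eta\to X\times\eta$ with an open immersion, and over a field-valued point of $\eta$ the diagonal of that section is the identity section of an algebraic group.

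In both cases we obtain a schematically dense open immersion $\eta\into M$ over $X$ and a flat morphism $\Spec V\to M$. Let $\xi$ be the image of the closed point. Let $\Gamma$ be the schematic image of $\eta\to M\times_XY$, and let $\Sigma$ be its image in $|M|$. By flatness, $\Gamma\times_M\Spec V=\Gamma_\rho$. Since $\rho$ is adic, $\xi\notin\Sigma$, and in particular $\xi\ne\eta$.

The only generalizations of $\xi$ are $\xi$ and $\eta$, and $\Sigma\setminus\{\eta\}$ is pro-constructible. By (C) we may shrink $M$ around $\xi$ so that $\Sigma=\{\eta\}$. Now take $T\to M$ as in Proposition~\ref{localprop}. The closure of $\eta$ in $T\times_XY$ maps into $\Gamma$, so it lies over $\eta$. Thus the resulting diagram is adic.
\end{proof}

\begin{cor}
Let $X$ be a noetherian stack, and let $\eta\succ x$ be Zariski points with $x$ locally closed. Then there are a valuation stack $T$ of height one with generic point $\eta$, and a representable separated morphism $T\to X$ which extends $\eta\to X$ and takes the closed point to $x$.
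\end{cor}
\begin{proof}
Shrink $X$ so that $x$ is closed, and realize $\eta\succ x$ by a discrete valuation ring. Apply Theorem~\ref{existth} to the open immersion $X\setminus\{x\}\into X$.
\end{proof}

Example~\ref{badex} shows that the assumption on $x$ cannot be omitted.

\subsection{Valuative criteria}\label{critsec}

\subsubsection{Universal closedness}
We can now prove our second main result.

\begin{theor}\label{critth}
For any morphism $f\colon Y\to X$ of qcqs algebraic stacks, the following conditions are equivalent.
\begin{enumerate}
\item $f$ is universally closed.
\item Every valuative diagram of $f$ is complete.
\item $f$ has no adic Zariski diagram of positive height.
\end{enumerate}
If $f$ is of finite type, then in (3) it suffices to consider diagrams of height one. If $f$ is representable and separated, then it suffices to consider diagrams in which $T\to X$ is representable and separated. The two restrictions can be combined.
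\end{theor}
\begin{proof}
The implications $(1)\Ra(2)\Ra(3)$ are clear. Assume that $f$ is not universally closed.

\emph{Step 1. A classical adic diagram.} Let $P\to X$ be a presentation. By Lemma~\ref{diaglem}(iii), the morphism $Y\times_XP\to P$ has a classical diagram $\rho$, over some valuation ring $V_1$, which is not complete. The image of $\Gamma_\rho$ is quasi-compact and generizing, so it is the set of generalizations of a non-maximal prime $\gtp$. Choose a point $\Spec L\to\Gamma_\rho$ over $\gtp$ with $L$ algebraically closed. Extend $V_1/\gtp$ to a valuation ring $V_2$ of $L$ without changing the spectrum. The closure of $\Spec L$ in $\Spec V_2\times_XY$ maps into $\Gamma_\rho$. So we get an adic diagram of $f$ over $V_2$, of positive height.

Let $\eta\to Y$ be the Zariski point through which $\Spec L$ factors, and set $k=k(\eta)$. The stack $\eta\times_XP$ is of finite type over $k$. Lift $\Spec L$ to a presentation of it, and let $K$ be the residue field of the image. Then $K/k$ is finitely generated. Since $P$ is affine, our diagram is induced from a diagram over $V=V_2\cap K$. By Lemma~\ref{diaglem}(i), the latter is adic and $V\ne K$.

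\emph{Step 2. $V$ has a prime of height one.} In this case we localize $V$ at that prime and apply Theorem~\ref{existth}. This is the only case if $f$ is of finite type. Indeed, the closure of $\Spec K$ in $\Spec V\times_XY$ is then flat and of finite type over $V$, hence finitely presented \cite[3.4.7]{RG}. So its image, which is the generic point, is open.

\emph{Step 3. $V$ has no prime of height one.} Set $V_0=V\cap k$. The localization $V\otimes_{V_0}k$ of $V$ has finite height because $K/k$ is finitely generated, and therefore it equals $K$. Thus $K$ is the union of the rings $V[1/a]$ with $0\ne a\in V_0$, and none of these rings equals $K$.

Choose an affine morphism $X\to X_0$ with $X_0$ of finite presentation over $\bfZ$. For a suitable $a$, the gerbe $\eta$ spreads out to a gerbe $T$ over $V_0[1/a]$, the morphism $\eta\to X_0$ spreads out to $T\to X_0$, and $\Spec K\to\eta$ spreads out to a morphism $\Spec V[1/a]\to T$ over $X_0\times\Spec V_0[1/a]$. If $f$ is representable and separated, we can also arrange that $T\to X_0$ is so.

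The gerbe $T$ is smooth over $V_0[1/a]$ and has the same underlying space. By \S\ref{gausssec} and Corollary~\ref{prufcor} it is a valuation stack, and $\Spec V[1/a]\to T$ is surjective. Apply Lemma~\ref{diaglem} to the affine morphism $X\to X_0$. It shows that $T\to X_0$ lifts to a morphism $T\to X$ compatible with those from $\eta$ and from $\Spec V[1/a]$. This morphism is representable and separated if $T\to X_0$ is. The Zariski diagram $(\eta\to Y,\ T\to X)$ induces an adic diagram of positive height over $V[1/a]$. By Lemma~\ref{diaglem}(i), it is itself adic and of positive height.
\end{proof}

\subsubsection{Properness and separatedness}
In the case of algebraic spaces, the following corollary contains \cite[Propositions~5.2.6 and 5.2.9, Theorem~5.2.14]{TT}.

\begin{cor}
Let $f\colon Y\to X$ be a morphism of stacks.

(i) Assume that $f$ is representable and separated. Then $f$ is universally closed if and only if every valuative diagram has a lifting. It suffices to test the adic Zariski diagrams in which $T\to X$ is representable and separated. If $f$ is of finite type, those of height one suffice to test properness.

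(ii) Assume that the diagonal of $f$ is separated, for example that $f$ is representable. Then $f$ is separated if and only if the following holds. For any valuation stack $T$ of height one over $X$, and any $X$-morphisms $a,b\colon T\to Y$ such that $a|_\eta$ is a Zariski point, every $X$-isomorphism $a|_\eta\simeq b|_\eta$ extends to $T$.
\end{cor}
\begin{proof}
Assertion (i) follows from Theorem~\ref{critth} and Lemma~\ref{diaglem}(ii). For (ii), apply (i) to the diagonal of $f$, which is representable, separated and of finite type.
\end{proof}

\subsubsection{Liftings with the same generic point}
If $f$ is not representable or not separated, a complete diagram need not have a lifting. The usual remedy is to extend the fraction field of the valuation ring. For morphisms of finite type one can keep the generic point and change only the closed point.

\begin{theor}\label{liftth}
A morphism $f\colon Y\to X$ of finite type is universally closed if and only if the following holds. For every valuative diagram $(\eta\to Y,\ T\to X)$ of height one, there is a surjective morphism $T'\to T$ of valuation stacks of height one which is an isomorphism over $\eta$, and such that the induced diagram has a lifting $T'\to Y$. It suffices to test Zariski diagrams.
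\end{theor}
\begin{proof}
A diagram which has a lifting over such a $T'$ is complete, so the inverse implication follows from Theorem~\ref{critth}.

Assume that $f$ is universally closed. Take a flat covering of $T$ by a valuation ring and pass to a subquotient. This gives a valuation ring $V$ of height one with a surjective morphism $\Spec V\to T$. Let $\rho$ be the induced diagram and $K=\Frac V$. Then $\Gamma_\rho$ is flat, surjective and of finite type over $V$.

Let $S$ be an irreducible component of a presentation of $\Gamma_\rho$ that meets the closed fiber, and let $z$ be a generic point of its closed fiber. By \cite[14.3.10]{EGA}, the transcendence degree of $k(z)$ over the residue field of $V$ equals that of $k(S)$ over $K$. By Abhyankar's inequality, a valuation ring $V'$ of $k(S)$ centered at $z$ has height one. Its generic point maps to the generic point of $\Gamma_\rho$. After extending $V'$ without changing its spectrum, we may therefore assume that $\Spec(\Frac V')\to\Gamma_\rho$ factors through $\Spec K$.

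We have obtained a classical adic diagram of height one for the open immersion $\eta\times_XY\into T\times_XY$, and its generic point factors through the section $\eta\to\eta\times_XY$. Theorem~\ref{existth} gives a valuation stack $T'$ of height one with generic point $\eta$, and a morphism $T'\to T\times_XY$ which extends this section and takes the closed point outside $\eta\times_XY$. The two components of this morphism are as required.
\end{proof}

\begin{rem}
Theorems~\ref{mainth} and \ref{critth} need no assumptions beyond quasi-compactness and quasi-separatedness. In contrast, we have proved the existence of $T'$ in Theorem~\ref{liftth} only for morphisms of finite type and diagrams of height one. This is enough to characterize universal closedness of such morphisms, and we leave the case of arbitrary height open.
\end{rem}

\end{document}
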